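\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Quenched localisation in the BTM with arbitrary traps]{Quenched localisation in the Bouchaud trap \\ model with arbitrary traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every trap distribution, we identify the almost-sure set of limit points of the ranked quenched probability mass function of the Bouchaud trap model, both on the positive integers and on the integers. As a consequence we find the exact number of localisation sites, with no regularity assumption and no excluded boundary cases, and prove the conjecture of Croydon and Muirhead that the two-sided model needs exactly one more site than the one-sided model. We also answer two of their questions about the most favoured site: the lower limit of its mass is always zero or the reciprocal of an integer, and the upper limit equals one whenever the traps have infinite mean.
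\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the way in which the one-dimensional Bouchaud trap model (BTM) distributes its probability mass at large times. Let $\V$ be either $\Z^+=\{0,1,\dots\}$ or $\Z$, and let $\nu$ be the number of ends of $\V$, so that $\nu=1$ in the first case and $\nu=2$ in the second. The trapping landscape $\sigma=(\sigma_x)_{x\in\V}$ consists of i.i.d.\ random variables with values in $(0,\infty)$, and has law $\PP$. Given $\sigma$, the BTM is the continuous-time Markov chain $X$ on $\V$ that starts at $0$ and jumps from $x$ to each nearest neighbour at rate $1/(2\sigma_x)$. Its `quenched' law is written $P_\sigma$. We put
\[ \bar F(u):=\PP(\sigma_0>u), \]
and, unless we say otherwise, assume nothing about $\bar F$.

We say that the BTM \emph{localises on $n$ sites} if there are $\sigma$-measurable sets $\Gamma_t\subseteq\V$ with $|\Gamma_t|\le n$ such that, as $t\to\infty$,
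\[ P_\sigma(X_t\in\Gamma_t)\to1\qquad\PP\text{-almost-surely}. \]
The \emph{number of localisation sites} is the least such $n$, and is infinite if there is none.

\subsection{Localisation in the BTM}

That heavy-tailed traps keep the mass of the BTM from spreading out was discovered by Fontes, Isopi and Newman \cite{FIN99,FIN02}. For slowly varying $\bar F$, Muirhead \cite{M15} proved that the model on $\Z$ localises on two sites in $\PP$-probability.

The almost-sure problem was taken up by Croydon and Muirhead \cite{CM17}, whose work is the closest to ours. They treat $\Z^+$, and assume that $L:=1/\bar F$ is continuous and second-order slowly varying with an eventually monotone rate $g$. With $d:=g\circ L^{-1}$, they show that the number of localisation sites is at most
\begin{equation}\label{eq:CM}
\min\Big\{\ell\ge2:\ \sum_n\big(d(e^n)\log n\big)^{\ell-1}<\infty\Big\},
\end{equation}
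and that this bound is attained under two further conditions which rule out boundary cases. They suggest that the logarithms may be removable, and conjecture that the model on $\Z$ localises on exactly one more site.

In the companion paper \cite{CM16} they consider $\bar F(u)=u^{-\alpha}$, $\alpha\in(0,1]$, on $\Z$, and prove that $\sup_xP_\sigma(X_t=x)$ has lower limit $0$ and upper limit $1$. They also check that it tends to $0$ if $\EE\sigma_0<\infty$. Two questions are left open there. Is the upper limit equal to $1$ for every distribution with infinite mean? Can the lower limit take any value in $[0,1/3]$, or in $[0,1/2]$ on $\Z^+$? Later work on heat kernel fluctuations for these Pareto traps can be found in \cite{ACK}.

We settle all of these problems by determining every way in which the mass can be split at arbitrarily large times.

\subsection{Main results}

If $\bar F$ is positive and slowly varying at infinity, let
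\begin{equation}\label{eq:N}
u_k:=\PP\big(\sigma_0\le2^{k+1}\,\big|\,\sigma_0>2^k\big),\qquad N:=\min\Big\{\ell\ge2:\ \sum_{k\ge0}u_k^\ell<\infty\Big\},
\end{equation}
with $\min\emptyset=\infty$. For all other trap distributions set $N:=\infty$.

\begin{theorem}[Number of localisation sites]\label{thm:sites}
For every trap distribution, the number of localisation sites is $N$ on $\Z^+$, and $N+1$ on $\Z$.
\end{theorem}

\begin{remark}
Under the regularity assumptions of \cite{CM17} we have
\[ u_k\sim\log L(2^{k+1})-\log L(2^k)\asymp g(2^k), \]
so $\sum_ku_k^\ell$ converges if and only if $\int^\infty g^{\ell-1}\,\mathrm{d}\log L=\int^\infty d(e^s)^{\ell-1}\,\mathrm{d}s$ does. Thus $N$ is \eqref{eq:CM} with the logarithm deleted. The two can differ: if $L(u)=\exp(\sqrt{\log u}/\log\log u)$ for large $u$, then $N=2$, whereas \eqref{eq:CM} equals $3$.
\end{remark}

The next result answers the two questions from \cite{CM16}, the first positively and the second negatively.

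\begin{theorem}[Mass of the most favoured site]\label{thm:fav}
For every trap distribution, $\PP$-almost-surely,
\[ \liminf_{t\to\infty}\sup_{x\in\V}P_\sigma(X_t=x)=\frac1{N+\nu-1},\qquad
\limsup_{t\to\infty}\sup_{x\in\V}P_\sigma(X_t=x)=\begin{cases}1,&\EE\sigma_0=\infty,\\0,&\EE\sigma_0<\infty.\end{cases} \]
\end{theorem}

The criterion in \cite{CM17} for localisation on record traps also extends to both lattices and to all slowly varying tails. Let $\mathcal R$ be the set of $x\in\V$ such that $\sigma_x>\sigma_y$ for every $y\ne x$ in the closed interval between $0$ and $x$.

\begin{theorem}[Localisation on record traps]\label{thm:rec}
Let $\bar F$ be slowly varying. Then $P_\sigma(X_t\in\mathcal R)\to1$ $\PP$-almost-surely if and only if $N=2$.
\end{theorem}

Theorems \ref{thm:sites} and \ref{thm:fav} are consequences of our main result, which we now describe. Let $\pi(t)=(\pi_1(t),\pi_2(t),\dots)$ list the numbers $P_\sigma(X_t=x)$, $x\in\V$, in non-increasing order. This \emph{profile} belongs to
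\[ \nabla:=\Big\{p=(p_i)_{i\ge1}:\ p_1\ge p_2\ge\dots\ge0,\ \sum_ip_i\le1\Big\}, \]
which is compact in the supremum norm, because $p_i\le1/i$. Let $\mathcal L$ be the closed, non-empty set of limit points of $\pi(t)$ as $t\to\infty$. Define
\[ \mu(u):=\EE[\sigma_0\wedge u],\qquad\psi(u):=\frac{\mu(u)}u,\qquad w_k:=\frac{\PP(2^k<\sigma_0\le2^{k+1})}{\psi(2^k)}\in[0,1], \]
and, with $\sup\emptyset=0$,
\[ K:=\sup\Big\{r\in\{1,2,\dots\}:\ \sum_{k\ge0}w_k^r=\infty\Big\}. \]
We show in Section \ref{sec:traps} that if $K<\infty$ then exactly one of the following holds.
\begin{itemize}
\item[(SV)] The tail $\bar F$ is positive and slowly varying. In this case $N=K+1$.
\item[(RS)] The truncated mean $\mu$ is slowly varying (the `relatively stable' case).
\end{itemize}
We also show that $K=0$ if and only if $\EE\sigma_0<\infty$.

\begin{theorem}[The limit set of the profile]\label{thm:main}
For every trap distribution, $\PP$-almost-surely,
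\[ \mathcal L=\begin{cases}
\{p\in\nabla:\ p_1+\dots+p_{K+\nu}=1\},&\text{if $K<\infty$ and {\rm(SV)} holds},\\
\{p\in\nabla:\ p_{K+1}=0\},&\text{if $K<\infty$ and {\rm(RS)} holds},\\
\nabla,&\text{if }K=\infty.
\end{cases} \]
\end{theorem}

\begin{remark}
Let $\gamma\in(0,1)$. The tail $\bar F(u)=\exp(-(\log u)^\gamma)$ satisfies (SV), and the tail $\bar F(u)\sim u^{-1}\exp((\log u)^\gamma)$ satisfies (RS). In both cases $w_k\asymp k^{\gamma-1}$ and $K=\lfloor1/(1-\gamma)\rfloor$. So there is a second family of models with a tunable number of sites, in which at most $K$ sites carry macroscopic mass at any one time and the remaining mass is dispersed. If $\bar F$ is regularly varying with index in $(-1,0)$, then $K=\infty$ and every profile occurs. If $\bar F(u)\sim1/u$, then $K=1$, so $\pi_1(t)$ oscillates over the whole of $[0,1]$ while $\pi_2(t)\to0$.
\end{remark}

\begin{remark}
Here is the intuition. Outside a window of length of order $1/\psi(2^k)$ the landscape outweighs a trap of depth $2^k$, and the chance that the window contains $r$ traps of about this depth is of order $w_k^r$. So $K$ is the size of the largest cluster of dominant traps that recurs. Under (SV), mass leaving the cluster is caught by one much deeper trap in each available direction. Under (RS), it spreads over the shallow traps.

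The cluster picture under (SV) is due to \cite{CM17}. The series in \eqref{eq:N} is that of Pruitt \cite{Pruitt}, who proved that, for slowly varying $\bar F$ and $N<\infty$,
\begin{equation}\label{eq:pruitt}
\limsup_{n\to\infty}\frac{\sigma_0+\dots+\sigma_n}{\max\{\sigma_0,\dots,\sigma_n\}}=N-1\qquad\PP\text{-almost-surely}.
\end{equation}
We use \eqref{eq:pruitt} only for Theorem \ref{thm:rec}. Under (RS), the index $K$ is akin to the number of terms removed in Mori's strong law for trimmed sums \cite{Mori}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:walk} concerns deterministic landscapes. Besides hitting time and heat kernel estimates, it contains a fixed point argument showing that traps of equal depth can be positioned so as to produce a prescribed profile. Section \ref{sec:traps} concerns the random landscape, and shows that such configurations recur. In Section \ref{sec:upper} we prove that $\mathcal L$ is contained in the set given by Theorem \ref{thm:main}. We sum over deterministic scales of depth and distance instead of following the records of $\sigma$, and this is what avoids logarithmic losses and regularity assumptions. In Section \ref{sec:lower} we prove the reverse inclusion and deduce the other theorems.

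\section{Random walks in deterministic landscapes}\label{sec:walk}

Let $\D:=[0,\infty)$ if $\nu=1$ and $\D:=\mathbb R$ if $\nu=2$. In this section $I$ is a bounded interval, of the form $[0,\beta)$ if $\nu=1$ and $(\alpha,\beta)$ if $\nu=2$. Its length is $|I|$, and $\partial I:=\bar I\setminus I$.

Let $m$ be a measure with finite support $S\subseteq I$, where $0\in S$. We write $Y=Y^{I,m}$ for the chain on $S\cup\partial I$ that jumps from $x\in S$ to each neighbouring point $y$ at rate
\[ \frac1{2m(\{x\})|x-y|}, \]
and is absorbed at $\partial I$. If the endpoints of $I$ are integers and $m=\sum_{x\in I\cap\V}\sigma_x\delta_x$, this is the BTM stopped on leaving $I$. For either chain, $P_x$ denotes the law started from $x$, and $\tau_y$ is the hitting time of $y$.

\subsection{Hitting times}

The bounds \eqref{eq:hit} and \eqref{eq:rev} below are versions of \cite[Propositions 2.2 and 2.3]{CM17}. For integers $b\ge1$ set
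\[ W_\pm(b):=\sum_{0\le x<b}(b-x)\sigma_{\pm x}, \]
where $W_-$ is only used when $\nu=2$.

\begin{lemma}[Hitting time bounds]\label{lem:hit}
Let $x\in S$ and $y\in S\cup\partial I$ be distinct, and let $x$ lie between $o$ and $y$, where $x=o$ is allowed. Then
\begin{equation}\label{eq:hit}
P_o(\tau_y\le t)\le\frac t{2m(\{x\})|y-x|}.
\end{equation}
The same holds for the BTM, with $m(\{x\})=\sigma_x$. The BTM also satisfies
\begin{equation}\label{eq:rev}
P_x(X_t=y)\le\sigma_y/\sigma_x
\end{equation}
for all $x,y\in\V$, and
\begin{equation}\label{eq:W}
P_0(\tau_{\pm b}\le t)\le2t/W_\pm(b).
\end{equation}
\end{lemma}

\begin{proof}
By the gambler's ruin formula, while the chain is at $x$ it starts excursions that reach $y$ at rate $1/(2m(\{x\})|y-x|)$. Such an excursion is needed to get from $o$ to $y$, which gives \eqref{eq:hit}. The bound \eqref{eq:rev} holds because $\sigma$ is a reversible measure.

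For \eqref{eq:W}, the same observation and recurrence show that the time spent at $x\in[0,b)$ before $\tau_b$ is $c_x\xi_x$, where $c_x:=2(b-x)\sigma_x$ and $\xi_x$ is exponential with mean one. Let $\delta:=t/W_+(b)$. If $\tau_b\le t$, then $\sum_xc_x\one_{\{\xi_x>\delta\}}\le W_+(b)$, and hence $\sum_xc_x\one_{\{\xi_x\le\delta\}}\ge W_+(b)$. The last sum has mean at most $2\delta W_+(b)$, so Markov's inequality completes the proof.
\end{proof}

\subsection{The heat kernel}

We need the transition density to depend continuously on the landscape, even when traps merge or become diffuse. Continuity results of this type go back to Stone \cite{Stone}; see also \cite{FIN02}. The following form has a short direct proof.

\begin{proposition}[Heat kernel]\label{prop:kernel}
To each $I$, each finite measure $m$ on $\bar I$ and each $t>0$, one can associate a function $\kappa_t=\kappa_t^{I,m}$ on $\bar I\times\bar I$, vanishing when either argument is in $\partial I$, with the following properties.
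\begin{itemize}
\item[(i)] If $m$ has finite support $S$ as above and $x\in S$, then $\kappa_t(x,\cdot)\ge0$, and $P_x(Y_t=y)=\kappa_t(x,y)m(\{y\})$ for $y\in S$.
\item[(ii)] $|\kappa_t(x,y)|\le|I|/t$ and $|\kappa_t(x,y)-\kappa_t(x,y')|\le\sqrt{|I||y-y'|}/t$.
\item[(iii)] $\kappa_t^{I,m}(x,y)$ is jointly continuous in $t$, $x$, $y$, the endpoints of $I$, and $m$ (under weak convergence).
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert space of absolutely continuous functions on $\bar I$ that vanish on $\partial I$ and have square-integrable derivative, with $\langle f,\tilde f\rangle:=\frac12\int_If'\tilde f'$. Since $|f(x)-f(y)|^2\le2|x-y|\|f\|^2$, there are $g_x\in H$ with $\langle f,g_x\rangle=f(x)$, and
\[ \|g_x-g_y\|^2\le2|x-y|,\qquad\|g_x\|^2\le2|I|. \]
Define a bounded non-negative operator $T_m$ on $H$ by $\langle T_mf,\tilde f\rangle=\int f\tilde f\,\mathrm dm$. The function $G_t(s):=s^{-1}e^{-t/s}$, with $G_t(0):=0$, is continuous on $[0,\infty)$ and bounded by $1/(et)$. Set
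\[ \kappa_t(x,y):=\langle G_t(T_m)g_x,g_y\rangle. \]
Property (ii) is immediate.

For (i), let $(\varphi_j)_{j\le|S|}$ be an orthonormal basis of $L^2(m)$ consisting of eigenfunctions of the generator of $Y$ killed at $\partial I$, with eigenvalues $-\lambda_j<0$. Extend each $\varphi_j$ to an element of $H$ by linear interpolation. Summation by parts gives $\langle\varphi_j,f\rangle=\lambda_j\int\varphi_jf\,\mathrm dm$ for $f\in H$. So the functions $\varphi_j/\sqrt{\lambda_j}$ are orthonormal in $H$, and are eigenvectors of $T_m$ with eigenvalues $1/\lambda_j$. As $T_m$ has rank at most $|S|$, it vanishes on their orthogonal complement. Hence
\[ \kappa_t(x,y)=\sum_je^{-\lambda_jt}\varphi_j(x)\varphi_j(y). \]
This is the transition density on $S\times S$, and is piecewise linear in $y$, which proves (i).

For (iii), first fix $I$. The unit ball of $H$ is relatively compact in $C(\bar I)$, so if $m_n\to m$ weakly then
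\[ \|T_{m_n}-T_m\|=\sup_{\|f\|\le1}\Big|\int f^2\,\mathrm d(m_n-m)\Big|\to0. \]
Polynomial approximation shows that $G_t(T_m)$ is norm-continuous in $(t,m)$, and $g_x$ is continuous in $x$. To let $I$ vary, note that transporting $I,m,x,y$ by an affine map of slope $c>0$, while replacing $t$ by $ct$, leaves the kernel unchanged.
\end{proof}

\subsection{Landscapes with a prescribed profile}

We shall use the following relative of the Poincar\'e--Miranda theorem.

\begin{lemma}[Fixed point lemma]\label{lem:fix}
Let $Q=\prod_{i=1}^n[\alpha_i,\beta_i]$, and let $f:Q\to\mathbb R^n$ be continuous, with $f_i(s)<0$ whenever $s_i=\beta_i$. Then there is an $s\in Q$ such that, for each $i$, we have $f_i(s)\le0$, with equality if $s_i>\alpha_i$.
\end{lemma}

\begin{proof}
By Brouwer's theorem, the map sending $s$ to the point of $Q$ nearest to $s+f(s)$ has a fixed point. At that point $f_i>0$ would force $s_i=\beta_i$, which is impossible, and $f_i<0$ forces $s_i=\alpha_i$.
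\end{proof}

Our first construction places unit traps on a uniform background.

\begin{proposition}[Traps on a background]\label{prop:free}
Let $p_1>\dots>p_r>0$ satisfy $\sum_ip_i\le1$. For each sufficiently large $A$ there are $0=x_1<\dots<x_r<A$ and $\theta\ge0$ such that, with $I:=(-A,A)\cap\D$ and $m:=\theta\,\Leb|_I+\sum_i\delta_{x_i}$,
\[ |\kappa_1(0,x_i)-p_i|\le1/A\quad(1\le i\le r),\qquad\int\kappa_1(0,y)\,m(\mathrm dy)\ge1-1/A. \]
Moreover, $\theta=0$ if and only if $\sum_ip_i=1$.
\end{proposition}

\begin{proof}
Let $\Lambda:=1/p_r$. Take $A>r\Lambda$ so large that $1/A$ is less than each $p_i-p_{i+1}$, $i<r$, and less than $1-\sum_ip_i$ if this is positive. We allow the gaps $d_i:=x_{i+1}-x_i$ to range over $[0,\Lambda]$. The numbers $q_i:=\kappa_1(0,x_i)$ are continuous in the gaps and in $\theta$. We have
\begin{equation}\label{eq:facts}
\kappa_1(0,\cdot)\ge0,\qquad1-\frac1A\le\int\kappa_1(0,y)\,m(\mathrm dy)\le1,\qquad q_{i+1}\le\frac1{2d_i}.
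\end{equation}
Indeed, if $\theta\,\Leb|_I$ is replaced by a finitely supported measure, these follow from Proposition \ref{prop:kernel}(i) and \eqref{eq:hit}, since $0$ and each $x_i$ have mass at least one. They pass to the limit by Proposition \ref{prop:kernel}(iii). In particular, $f_i:=q_{i+1}-p_{i+1}$ is negative when $d_i=\Lambda$.

If $\sum_ip_i=1$, fix $\theta=0$ and apply Lemma \ref{lem:fix} to $(f_i)_{1\le i<r}$. At the resulting point $q_i\le p_i$ for $i\ge2$, so $q_1\ge p_1-1/A$ by \eqref{eq:facts}.

If $\sum_ip_i<1$, add the coordinate $\theta\in[0,17A/p_1^3]$ and the function $f_0:=q_1-p_1$. When $q_1\ge p_1$, Proposition \ref{prop:kernel}(ii) gives $\kappa_1(0,\cdot)\ge p_1/2$ on $[0,p_1^2/(8A)]$, and so $\theta\le16A/p_1^3$ by \eqref{eq:facts}. Thus Lemma \ref{lem:fix} applies, and gives a point at which $q_i\le p_i$ for all $i$. There $\theta>0$, as otherwise $\sum_iq_i\ge1-1/A>\sum_ip_i$. Hence $q_1=p_1$.

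In both cases $q_1>p_2$ if $r\ge2$. If $i<r$ and $q_i>p_{i+1}\ge q_{i+1}$, then $d_i>0$, and so $q_{i+1}=p_{i+1}$. By induction all gaps are positive and $q_i=p_i$ for $i\ge2$. Finally, in the first case $q_1\le1-\sum_{i\ge2}q_i=p_1$.
\end{proof}

In the second construction the unit traps lie between absorbing walls. When $\nu=1$, every term with index $0$ is to be omitted, and $I=[0,x_{r+1})$.

\begin{proposition}[Traps between walls]\label{prop:wall}
Let $p_0,\dots,p_{r+1}$ be positive numbers with sum one such that $p_1>\dots>p_r$, where $r\ge1$. There are $x_0<0=x_1<\dots<x_{r+1}$ such that, for $I:=(x_0,x_{r+1})$ and $m:=\sum_{i=1}^r\delta_{x_i}$,
\[ P_0(Y_1=x_i)=p_i\qquad(0\le i\le r+1). \]
\end{proposition}

\begin{proof}
Let $\Lambda:=1/\min_ip_i$, and choose $\varepsilon\in(0,\Lambda)$ so that $\sqrt{(r+1)\Lambda\varepsilon}$ is less than $p_r$ and less than each $p_i-p_{i+1}$, $1\le i<r$. The probabilities $q_i:=P_0(Y_1=x_i)$ are continuous functions of the gaps $d_i:=x_{i+1}-x_i\in[\varepsilon,\Lambda]$. Put $f_0:=q_0-p_0$, and $f_i:=q_{i+1}-p_{i+1}$ for $1\le i\le r$. By \eqref{eq:hit}, $f_i<0$ when $d_i=\Lambda$. Lemma \ref{lem:fix} gives a point at which $q_i\le p_i$ for all $i\ne1$, and so $q_1\ge p_1$.

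We now use the second bound in Proposition \ref{prop:kernel}(ii), and the fact that the kernel vanishes on $\partial I$. If $d_0=\varepsilon$, then $q_1<p_r$, which is false; so $q_0=p_0$. Suppose that $q_i\ge p_i$ for some $1\le i\le r$. Then $d_i=\varepsilon$ would imply $q_{i+1}>p_{i+1}$ if $i<r$, and $q_r<p_r$ if $i=r$. Both are false, so $q_{i+1}=p_{i+1}$. By induction $q_i=p_i$ for all $i\ne1$, and therefore also for $i=1$.
\end{proof}

\section{Sequences of trap depths}\label{sec:traps}

The function $\mu(u)=\int_0^u\bar F$ is non-decreasing, while $\psi$ is non-increasing, tends to zero and satisfies $\bar F\le\psi\le1$. We abbreviate
\[ \psi_k:=\psi(2^k),\qquad\rho_k:=\bar F(2^k)/\psi_k\in[0,1],\qquad\phi(u):=\EE\big[\min\{\sigma_0/u,\,u/\sigma_0\}\big]. \]

\subsection{The two finite regimes}

Under (SV), Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $\psi\sim\bar F$, so that $w_k\sim u_k$. Since $\prod_k(1-u_k)=0$, we have $\sum_ku_k=\infty$. Hence $K\ge1$ and $N=K+1$. Under (RS),
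\begin{equation}\label{eq:RS}
\bar F(u)\le\frac2u\big(\mu(u)-\mu(u/2)\big)=o(\psi(u)).
\end{equation}
In particular (SV) and (RS) cannot both hold.

\begin{lemma}[Dichotomy]\label{lem:dich}
If $w_k\to0$, and in particular if $K<\infty$, then {\rm(SV)} or {\rm(RS)} holds.
\end{lemma}

\begin{proof}
We have $\bar F(2^{k+1})=(\rho_k-w_k)\psi_k$ and
\begin{equation}\label{eq:mu}
\frac{2\psi_{k+1}}{\psi_k}=\frac{\mu(2^{k+1})}{\mu(2^k)}\le1+\rho_k.
\end{equation}
Therefore $\rho_{k+1}\ge\Phi(\rho_k)-2w_k$, where $\Phi(s):=2s/(1+s)$. If $\rho_k\to0$, then (RS) follows from \eqref{eq:mu} and the monotonicity of $\mu$.

Otherwise, take any $\eta\in(0,1/2)$ with $\eta<\limsup_k\rho_k$, and let $c>0$ be the minimum of $\Phi(s)-s$ on $[\eta,1-\eta]$. For large $k$, if $\rho_k\in[\eta,1-\eta]$ then $\rho_{k+1}\ge\rho_k+c/2$, and if $\rho_k>1-\eta$ then $\rho_{k+1}\ge\Phi(1-\eta)-c/2>1-\eta$. So eventually $\rho_k>1-\eta$, and we conclude that $\rho_k\to1$. Then $\bar F(2^{k+1})/\bar F(2^k)=1-w_k/\rho_k\to1$, which gives (SV).
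\end{proof}

\begin{lemma}[Summability]\label{lem:sum}
Suppose that $K<\infty$ and let $r:=K+1$. Under {\rm(SV)} we have $\sum_k(\phi(2^k)/\psi_k)^r<\infty$, and under {\rm(RS)} we have $\sum_k\rho_k^r<\infty$.
\end{lemma}

\begin{proof}
Under (SV), $\psi_{k+1}/\psi_k\to1$, so $\psi_j/\psi_k\le C(3/2)^{|j-k|}$ for all $j,k\ge0$. Splitting the expectation over dyadic ranges,
\[ \frac{\phi(2^k)}{\psi_k}\le\frac{2^{-k}}{\psi_k}+\sum_{j\ge0}2^{1-|j-k|}w_j\frac{\psi_j}{\psi_k}\le C'(3/4)^k+C'\sum_{j\ge0}(3/4)^{|j-k|}w_j. \]
Under (RS), $\psi_{k+1}/\psi_k\to1/2$, so
\[ \rho_k=\sum_{j\ge k}w_j\frac{\psi_j}{\psi_k}\le C\sum_{j\ge k}(3/4)^{j-k}w_j. \]
In both cases the claim follows from $(w_j)\in\ell^r$ and Young's convolution inequality.
\end{proof}

\begin{lemma}[Finite mean]\label{lem:mean}
We have $K=0$ if and only if $\EE\sigma_0<\infty$.
\end{lemma}

\begin{proof}
One direction follows from $\sum_kw_k\le\EE\sigma_0/\mu(1)$. If $K=0$, then (SV) fails, so (RS) holds and $\sum_k\rho_k<\infty$ by the last two lemmas. By \eqref{eq:mu}, $\mu$ is bounded.
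\end{proof}

\subsection{Recurrence of favourable configurations}

The next result says that any arrangement of at most $K$ equal traps is seen on arbitrarily large scales. We can add walls under (SV), and a background under (RS).

\begin{proposition}[Recurrence]\label{prop:recur}
Let $r$ be an integer with $1\le r\le K$, let $\theta\ge0$, and let $\mathcal W$ be a finite set of indices disjoint from $\{1,\dots,r\}$. Let $x_i$, $i\in\{1,\dots,r\}\cup\mathcal W$, be distinct points of $\D$. Assume {\rm(SV)} if $\mathcal W\ne\emptyset$, and {\rm(RS)} if $\theta>0$. Then, $\PP$-almost-surely, there are sequences $a_n,R_n\to\infty$ and sites $z_{n,i}\in\V$ such that:
\begin{itemize}
\item[(i)] $z_{n,i}\ge x_iR_n$ and $z_{n,i}/R_n\to x_i$ for every $i$;
\item[(ii)] $\sigma_{z_{n,1}}\ge\dots\ge\sigma_{z_{n,r}}$, and $\sigma_{z_{n,i}}/a_n$ tends to $1$ for $1\le i\le r$ and to $\infty$ for $i\in\mathcal W$;
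\item[(iii)] $a_n^{-1}\sum_z\sigma_z\delta_{z/R_n}\to\theta\,\Leb|_\D$ vaguely, where the sum is over all sites other than the $z_{n,i}$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\eta\le1/2$, the reciprocal of an integer, so small that the intervals $[x_i,x_i+\eta]$ are disjoint and lie in $(-1/\eta,1/\eta)$. Constants may depend on $\eta$. By the pigeonhole principle there is an $\hat a_k\in[2^k,(2-\eta)2^k]$ with
\[ \PP(\hat a_k<\sigma_0\le\hat a_k+\eta2^k)\ge\eta w_k\psi_k. \]
Let $\gamma:=\theta$ if $\theta>0$, and $\gamma:=\eta^4/6$ otherwise. Put $\hat R_k:=\gamma/\psi(\hat a_k)$, so that $\hat R_k\to\infty$ and $\gamma\le\hat R_k\psi_k\le2\gamma$. The window $U_k:=\V\cap[-\hat R_k/\eta,\hat R_k/\eta)$ has at most $3\hat R_k/\eta$ sites for large $k$.

Call $k$ \emph{good} if the sites of $U_k$ of depth greater than $\hat a_k$ consist of exactly one site $z_i$ in each interval $[x_i\hat R_k,(x_i+\eta)\hat R_k)$, and if
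\[ \hat a_k+\eta2^k\ge\sigma_{z_1}\ge\dots\ge\sigma_{z_r},\qquad\sigma_{z_i}>\hat a_k/\eta\quad(i\in\mathcal W). \]
Divide $\D\cap[-1/\eta,1/\eta)$ into half-open cells $\Delta$ of length $\eta$. For good $k$ let
\[ D_k:=\max_\Delta\Big|\hat a_k^{-1}\sum_{z:\,z/\hat R_k\in\Delta}\sigma_z\one_{\{\sigma_z\le\hat a_k\}}-\theta\eta\Big|, \]
and for other $k$ let $D_k:=\infty$. Define $\mathcal E_k:=\{D_k\le\eta^3\}$.

\emph{First moment.} Fix the positions $(z_i)$. We claim that, for large $k$ and uniformly in the positions, with probability at least $1/2$ the other sites of $U_k$ all have depth at most $\hat a_k$ and satisfy the constraints on the cell sums. The variables $(\sigma_z/\hat a_k)\wedge1$ have mean $\gamma/\hat R_k$. If $\theta=0$, their sum over $U_k$ has mean at most $\eta^3/2$, and the claim follows from Markov's inequality. If $\theta>0$, then by \eqref{eq:RS} the probability that one of these sites has depth greater than $\hat a_k$ tends to zero. Also, for each $\delta\in(0,1)$,
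\[ \EE[(\sigma_0\wedge a)^2]=2\int_0^as\bar F(s)\,\mathrm ds\le2\delta a\mu(a)+2a\big(\mu(a)-\mu(\delta a)\big), \]
so $\EE[((\sigma_0/a)\wedge1)^2]=o(\psi(a))$. The sum of the truncated variables over a cell thus has mean tending to $\theta\eta$ and variance tending to zero, and the claim follows from Chebyshev's inequality.

There are at least $\eta\hat R_k/2$ choices for each $z_i$, and different choices give disjoint events. The depths at $z_1,\dots,z_r$ are as required with probability at least $(\eta w_k\psi_k)^r/r!$. If $\mathcal W\ne\emptyset$, then $\hat R_k\bar F(\hat a_k/\eta)\to\gamma$ by (SV). By independence, $\PP(\mathcal E_k)\ge cw_k^r$ for large $k$, and so $\sum_k\PP(\mathcal E_k)=\infty$.

\emph{Second moment.} On $\mathcal E_k$, some $r$ sites of $U_k$ have depth in $(2^k,2^{k+1}]$. For $j\ne k$, the corresponding sets of sites are necessarily disjoint. A union bound therefore gives, for large $j\ne k$,
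\[ \PP(\mathcal E_j\cap\mathcal E_k)\le(|U_j|w_j\psi_j)^r(|U_k|w_k\psi_k)^r\le C\,\PP(\mathcal E_j)\PP(\mathcal E_k). \]
By the Kochen--Stone lemma \cite{KS}, this bound and the divergence of $\sum_k\PP(\mathcal E_k)$ imply that $\mathcal E_k$ occurs infinitely often with positive probability.

\emph{Conclusion.} Changing finitely many $\sigma_z$ does not affect whether a large $k$ is good, and changes a finite $D_k$ by $O(1/\hat a_k)$. So $\liminf_kD_k$ is tail-measurable, and by Kolmogorov's zero-one law it is almost-surely at most $\eta^3$. For each small $\eta=1/n$, choose a good $k\ge n$ with $D_k\le2\eta^3$ and $\hat R_k\ge n$, and let $a_n$, $R_n$, $z_{n,i}$ be the corresponding $\hat a_k$, $\hat R_k$, $z_i$. Properties (i) and (ii) are clear. There are at most $2/\eta^2$ cells, so the total error in the cell sums is at most $4\eta$, which gives (iii).
\end{proof}

\section{Quenched localisation: the upper bound}\label{sec:upper}

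In this section we prove that $\mathcal L$ is contained in the set described in Theorem \ref{thm:main}. This has no content if $K=\infty$, and otherwise follows from the next proposition.

\begin{proposition}[Upper bound]\label{prop:upper}
Suppose that $K<\infty$. Then, $\PP$-almost-surely as $t\to\infty$, we have $\pi_1(t)+\dots+\pi_{K+\nu}(t)\to1$ under {\rm(SV)}, and $\pi_{K+1}(t)\to0$ under {\rm(RS)}.
\end{proposition}

\subsection{Confining the walk}

We first attach to each time a depth scale $h$ and a length scale $n$. Fix a power of two $M\ge2$.

\begin{lemma}[Confinement]\label{lem:conf}
Suppose that $\sum_{x\ge0}\sigma_x=\infty$. For all large $t$ there are powers of two $h=h_t$ and $n=n_t$, both tending to infinity with $t$, and a set $J\subseteq\V\cap[-2Mn,2Mn]$, such that:
\begin{itemize}
\item[(a)] for every $V\subseteq\V$, $\ P_\sigma(X_t\in V)\le4/M+(2M/h)\sum_{x\in V\cap J}\sigma_x$;
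\item[(b)] $\sum_{0\le x<n/4}\sigma_x\le8Mh$;
\item[(c)] if $x,y\in J$ and $x$ lies between $0$ and $y$, then $|y-x|\sigma_x\le4Mhn$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_\pm:=\min\{b\ge1:W_\pm(b)>Mt\}$. If $\nu=1$, put $R:=b_+$ and $I:=[0,R)$. If $\nu=2$, put
\[ R:=b_+\wedge b_-,\qquad I:=\big(-(b_-\wedge MR),\ b_+\wedge MR\big). \]
Let $J:=I\cap\V$, and choose powers of two with $n\le R<2n$ and $h\le t/R<2h$. Then $t<4hn$. Clearly $R\to\infty$. Since $W_+(R-1)\le Mt$ and $W_+(b)/b\to\infty$, also $h\to\infty$.

By \eqref{eq:W}, each of $b_+$ and $-b_-$ is hit by time $t$ with probability at most $2/M$. If an endpoint of $I$ is not one of these, then it is at distance $MR$ from the origin while the other endpoint is at distance $R$, so it is hit first with probability $1/(M+1)$. Thus $X$ leaves $I$ by time $t$ with probability at most $4/M$. By Proposition \ref{prop:kernel}, the probability that it does not leave and is at $x\in J$ at time $t$ is at most $\sigma_x|I|/t\le2M\sigma_x/h$. This proves (a).

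For $n\ge4$ and $0\le x<n/4$ we have $R-1-x\ge n/2$, so (b) follows from $W_+(R-1)\le Mt<4Mhn$. For (c), if $0\le x<y\in J$ then $(y-x)\sigma_x\le W_+(y)\le Mt$, and the case $y<0$ is symmetric.
\end{proof}

\subsection{Counting the sites that carry mass}

The hypothesis of Lemma \ref{lem:conf} holds almost-surely. We now regard $h$ and $n$ as deterministic powers of two, and show that bad configurations are summably rare. Put $r:=K+1$ and $U:=\V\cap[-2Mn,2Mn]$, and let $\mathcal A_{h,n}$ be the event in (b). Constants may depend on $M$ and the trap distribution, but not on $h$ or $n$.

Since $1-e^{-s}\ge(s\wedge1)/2$, we have $\EE e^{-\sigma_0/h}\le e^{-\psi(h)/2}$. So for any fixed set $Z$ of at most $r+2$ sites, the exponential Markov inequality, applied to the sites outside $Z$, gives
\begin{equation}\label{eq:A}
\PP\big(\mathcal A_{h,n}\,\big|\,(\sigma_z)_{z\in Z}\big)\le e^{8M}e^{-\psi(h)(n/4-r-2)/2}\le Ce^{-n\psi(h)/8}.
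\end{equation}
This factor lets us sum over all length scales at no cost, because
\begin{equation}\label{eq:dyadic}
\sup_{s>0}\ \sum_{n\in\{1,2,4,\dots\}}(ns)^r(1+ns)^2e^{-ns/8}<\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper} under {\rm(RS)}]
Let $\mathcal B_{h,n}$ be the event that $\mathcal A_{h,n}$ holds and at least $r$ sites of $U$ have depth greater than $h/M^2$. By a union bound, \eqref{eq:A} and \eqref{eq:dyadic},
\[ \sum_n\PP(\mathcal B_{h,n})\le C\sum_n\big(n\bar F(h/M^2)\big)^re^{-n\psi(h)/8}\le C'\bigg(\frac{\bar F(h/M^2)}{\psi(h)}\bigg)^r. \]
As $\psi(h)\ge M^{-2}\psi(h/M^2)$, this is summable over dyadic $h$ by Lemma \ref{lem:sum}. By the Borel--Cantelli lemma, almost-surely $\mathcal B_{h_t,n_t}$ fails for all large $t$. In view of (b), at most $K$ sites of $J$ then have depth greater than $h/M^2$. By (a), every other site has mass at most $6/M$. Hence $\limsup_t\pi_{K+1}(t)\le6/M$, and $M$ was arbitrary.
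\end{proof}

Under (SV), traps much deeper than $h$ are not rare. However, by (c), the walk can only pass such a trap and reach another if the two are unusually close together.

\begin{proof}[Proof of Proposition \ref{prop:upper} under {\rm(SV)}]
For $B\subseteq U$ with $|B|\le2$, and $x\in U\setminus B$, define
\[ \zeta^B_x:=\frac{\sigma_x}h\one_{\{\sigma_x\le h\}}+\one_{\{h<\sigma_x\le4Mhn/\mathrm{dist}(x,B)\}},\qquad Q_B:=\sum_{\substack{x_1,\dots,x_r\in U\setminus B\\\text{distinct}}}\ \prod_{i=1}^r\zeta^B_{x_i}, \]
where $\mathrm{dist}(x,\emptyset)=\infty$. At most $4s$ sites outside $B$ are within distance $s$ of $B$, so
\[ \sum_{x\in U\setminus B}\EE\zeta^B_x\le|U|\,\EE\Big[\frac{\sigma_0}h\one_{\{\sigma_0\le h\}}\Big]+\EE\Big[\frac{16Mhn}{\sigma_0}\one_{\{\sigma_0>h\}}\Big]\le16Mn\,\phi(h). \]
Let $\mathcal B_{h,n}$ now be the event that $\mathcal A_{h,n}$ holds and that, for some such $B$, we have $Q_B\ge M^{-2r}$ and $\sigma_y>h$ for all $y\in B$. We apply Markov's inequality, expand $Q_B$, and use \eqref{eq:A} with $Z=B\cup\{x_1,\dots,x_r\}$. This gives
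\begin{align*}
\PP(\mathcal B_{h,n})&\le C\sum_B\bar F(h)^{|B|}\big(n\phi(h)\big)^re^{-n\psi(h)/8}\\
&\le C'\big(1+n\psi(h)\big)^2\big(n\phi(h)\big)^re^{-n\psi(h)/8}.
\end{align*}
By \eqref{eq:dyadic}, the sum over $n$ is at most $C(\phi(h)/\psi(h))^r$, which is summable over dyadic $h$ by Lemma \ref{lem:sum}. So almost-surely $\mathcal B_{h_t,n_t}$ fails for all large $t$.

Fix such a $t$, and call a site of $J$ \emph{deep} if its depth exceeds $h$. Let $B$ consist of the rightmost deep site and, if $\nu=2$, the leftmost one; if there are no deep sites, $B$ is empty. Then $|B|\le\nu$, and $Q_B<M^{-2r}$ since (b) holds. Every other deep site lies between $0$ and an element of $B$, so by (c),
\[ \zeta^B_x=(\sigma_x/h)\wedge1\qquad\text{for all }x\in J\setminus B. \]
Let $B'$ consist of the $K$ deepest sites of $J\setminus B$, or all of them if there are fewer, and let $s$ be the sum of $\zeta^B_x$ over $J\setminus(B\cup B')$. Removing any $K$ or fewer sites from $J\setminus B$ leaves a sum of at least $s$. Summing successively over $x_r,\dots,x_1$ therefore gives $Q_B\ge s^r$. So $s<M^{-2}$, which means that the sites of $J\setminus(B\cup B')$ have total depth less than $h/M^2$. By (a),
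\[ P_\sigma(X_t\notin B\cup B')\le6/M. \]
Since $|B\cup B'|\le K+\nu$ and $M$ was arbitrary, the proof is complete.
\end{proof}

\section{Limiting profiles and the most favoured site}\label{sec:lower}

We now show that the configurations of Section \ref{sec:walk}, when they recur, produce the intended profiles. Given sequences as in Proposition \ref{prop:recur}, put $t_n:=a_nR_n\to\infty$. If $I_n$ is an interval with endpoints in $\V/R_n$, let $m_n$ be the restriction of $a_n^{-1}\sum_z\sigma_z\delta_{z/R_n}$ to $I_n$. Comparing jump rates, the process $(X_{st_n}/R_n)_{s\ge0}$, stopped on leaving $I_n$, is $Y^n:=Y^{I_n,m_n}$.

We identify a finite vector with the element of $\nabla$ obtained by ranking it and appending zeros. Note that ranking does not increase distances in the supremum norm.

\subsection{Attaining a given profile}

\begin{lemma}[Profiles without walls]\label{lem:free}
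Let $1\le r\le K$ and $p_1>\dots>p_r>0$. Suppose that either $\sum_ip_i=1$, or $\sum_ip_i<1$ and {\rm(RS)} holds. Then $p\in\mathcal L$ almost-surely.
\end{lemma}

\begin{proof}
For a large integer $A$, take $(x_i)$, $\theta$, $I$ and $m$ from Proposition \ref{prop:free}, and apply Proposition \ref{prop:recur} with $\mathcal W=\emptyset$. Let $I_n:=(-A_n,A_n)\cap\D$, where $A_n:=\lceil AR_n\rceil/R_n$. Then $m_n\to m$ weakly, so Proposition \ref{prop:kernel} gives
\[ P_0(Y^n_1=z_{n,i}/R_n)\to\kappa_1^{I,m}(0,x_i),\qquad P_0(Y^n_1\in I_n)\to\int\kappa_1^{I,m}(0,y)\,m(\mathrm dy)\ge1-\frac1A. \]
The limit in Proposition \ref{prop:recur}(iii) has no atoms, so the largest of the other atoms of $m_n$ tends to zero. By Proposition \ref{prop:kernel}(ii), so does the largest probability of $Y^n_1$ being at one of them. Hence
\begin{equation}\label{eq:approx}
\limsup_n\big|P_\sigma(X_{t_n}=z_{n,i})-p_i\big|\le\frac2A\qquad(1\le i\le r),
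\end{equation}
and all other sites have mass at most $1/A+o(1)$, uniformly. So $p$ is within distance $2/A$ of $\mathcal L$. As $\mathcal L$ is closed, letting $A\to\infty$ gives the result.
\end{proof}

\begin{lemma}[Profiles with walls]\label{lem:wall}
Suppose that {\rm(SV)} holds and $1\le r\le K$, and let $p$ be as in Proposition \ref{prop:wall}. Then $p\in\mathcal L$ almost-surely.
\end{lemma}

\begin{proof}
Take $(x_i)$, $I$ and $m$ from Proposition \ref{prop:wall}, and apply Proposition \ref{prop:recur} with $\theta=0$ and $\mathcal W=\{0,r+1\}$, omitting the index $0$ as before if $\nu=1$. Let $I_n:=(z_{n,0}/R_n,z_{n,r+1}/R_n)$ if $\nu=2$, and $I_n:=[0,z_{n,r+1}/R_n)$ if $\nu=1$. Then $m_n\to m$ weakly, and Proposition \ref{prop:kernel} gives
\begin{equation}\label{eq:conv}
P_0(Y^n_1=z_{n,i}/R_n)\to p_i
\end{equation}
for $1\le i\le r$. This also holds for $i\in\mathcal W$. To see this, let $\chi_n$ be the affine function equal to $1$ at $z_{n,i}/R_n$ and to $0$ at the other endpoint, with $\chi_n\equiv1$ if $\nu=1$. Since $\chi_n(Y^n)$ is a bounded martingale, the probability in \eqref{eq:conv} equals
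\[ \chi_n(0)-\int\kappa_1^{I_n,m_n}(0,y)\chi_n(y)\,m_n(\mathrm dy). \]
This converges to the corresponding expression for $Y^{I,m}$, which is $p_i$.

It remains to check that the walls hold the BTM. Let $z=z_{n,i}$ with $i\in\mathcal W$, and let $l_n:=\lfloor\delta R_n\rfloor$, where $\delta>0$ is less than half the smallest gap between the $x_j$. By \eqref{eq:hit} and \eqref{eq:rev},
\[ \sup_{s\le t_n}P_z(X_s\ne z)\le\frac{a_nR_n}{\sigma_zl_n}+\frac1{\sigma_z}\sum_{0<|y-z|<l_n}\sigma_y, \]
which tends to zero by Proposition \ref{prop:recur}(ii) and (iii). With \eqref{eq:conv} and the strong Markov property, this gives $\liminf_nP_\sigma(X_{t_n}=z_{n,i})\ge p_i$ for every $i$. The $p_i$ sum to one, so $\pi(t_n)\to p$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:upper} gives one inclusion. For the other, since $\mathcal L$ is closed, it is enough that each member of a countable dense subset of the stated set lies in $\mathcal L$ almost-surely.

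If $K<\infty$ and (SV) holds, the vectors of Lemma \ref{lem:wall} with $r=K$ are dense in the stated set. If $1\le K<\infty$ and (RS) holds, the same is true of the vectors of Lemma \ref{lem:free} with $r=K$. If $K=0$, the stated set is $\{0\}$, and $\mathcal L$ is non-empty. If $K=\infty$, Lemma \ref{lem:free} applies to all finite, strictly decreasing, positive vectors with sum one. These are dense in $\nabla$: truncate a given element, divide the missing mass into many small pieces, and perturb the result.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sites} and \ref{thm:fav}]
Suppose that $N<\infty$. Then (SV) holds, and $n:=N+\nu-1$ equals $K+\nu$. Let $\Gamma_t$ consist of the $n$ sites of largest mass, with ties broken by a fixed enumeration of $\V$. By Proposition \ref{prop:upper}, $P_\sigma(X_t\in\Gamma_t)\to1$ almost-surely, and so $\liminf_t\pi_1(t)\ge1/n$. By Theorem \ref{thm:main}, the vector with $n$ entries equal to $1/n$ lies in $\mathcal L$. Hence $\liminf_t\pi_1(t)=1/n$, and fewer than $n$ sites do not suffice.

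If $N=\infty$, then either $K=\infty$ or (RS) holds. In both cases $0\in\mathcal L$, so $\liminf_t\pi_1(t)=0$ and no finite number of sites suffices.

Finally, $(1,0,0,\dots)\in\mathcal L$ if $K\ge1$, whereas $\mathcal L=\{0\}$ if $K=0$. The statement about the upper limit now follows from Lemma \ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $N=2$. For $x\notin\mathcal R$, there is a site $y\ne x$ of maximal depth in the closed interval between $0$ and $x$. The walk visits $y$ before $x$, so $P_\sigma(X_t=x)\le\sigma_x/\sigma_y$ for all $t$ by \eqref{eq:rev}. By \eqref{eq:pruitt}, applied in each direction, this ratio almost-surely tends to zero as $|x|\to\infty$. For each fixed $x$ we have $P_\sigma(X_t=x)\to0$ by Lemma \ref{lem:conf}(a). Therefore $\sup_{x\notin\mathcal R}P_\sigma(X_t=x)\to0$. Since the BTM localises on at most three sites, $P_\sigma(X_t\notin\mathcal R)\to0$.

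If $N\ge3$, then $K\ge2$, and we can run the proof of Lemma \ref{lem:free} with $p=(2/3,1/3)$. By Proposition \ref{prop:recur}, for large $n$ we have $0\le z_{n,1}<z_{n,2}$ and $\sigma_{z_{n,1}}\ge\sigma_{z_{n,2}}$, so $z_{n,2}\notin\mathcal R$. Letting $A\to\infty$ in \eqref{eq:approx} gives $\limsup_tP_\sigma(X_t\notin\mathcal R)\ge1/3$ almost-surely.
\end{proof}

\end{document}
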